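\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\X}{\tilde{X}}
\newcommand{\D}{\tilde{\mathcal{D}}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
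\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of the Localization Formula for the Automorphism Equivariant Hitchin Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an automorphism of odd prime order of a compact Riemann surface $X$. Andersen and Mistegård expressed the graded trace of $f$ on the cohomology of the determinant line bundle of the rank two Higgs moduli space through integrals over the torus fixed loci of parabolic Higgs moduli spaces on $X/\langle f\rangle$. We give a short algebraic proof of their formula. The tangent class is read off from the divisor of one rational function on $X$, and the determinant class from one inclusion of sheaves. The torus fixed components never have to be determined.
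\end{abstract}

\section{Introduction}

Fix an odd prime $p$, a compact Riemann surface $X$ of genus $g\geq 2$, and a group $\Gamma=\langle f\rangle$ of automorphisms of $X$ of order $p$. Fix also a $\Gamma$-equivariant line bundle $\Lambda$ on $X$ whose degree $d$ is odd. Stable trace-free Higgs bundles $(E,\Phi)$ of rank two with $\det E\cong\Lambda$ form a moduli space $\M$. The torus $\To=\C^\times$ acts on it by scaling $\Phi$, and $f$ acts by pullback. Accordingly, we let the generator $f$ act on the points of $X$ by $f^{-1}$, and hence on functions by $h\mapsto h\circ f$. Put $G=\To\times\Gamma$ and $\zeta=\exp(2\pi\sqrt{-1}/p)$. We write $t$ for the identity character of $\To$ and $\hat\zeta$ for the character $f\mapsto\zeta$ of $\Gamma$.

For a family $E$ of such Higgs bundles over a base $Y$, with projection $\pr:Y\times X\to Y$, consider the line bundles $N(E)=\pr_*(\det E\otimes\Lambda^{-1})$ and $\Delta(E)=\det(\pr_!E)$. Let $\Eb$ be a universal family and set $\Ub=\End_0\Eb$. The determinant line bundle
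\begin{equation}\label{eq:L}
\LD=N(\Eb)^{r}\otimes\Delta(\Eb)^{-2},\qquad r=d+2-2g,
\end{equation}
does not change when $\Eb$ is twisted by a line bundle on $\M$, and it is $G$-equivariant (Lemma \ref{lem:univ}). A subscript $m$ on a cohomology group indicates the part on which $\To$ acts by $t^m$.

\begin{definition}[\cite{AM}]
For $k\in\Z$, the automorphism equivariant Hitchin index of $\LD^k$ is
\[
\chi_\To(\M,\LD^k,f)=\sum_{m\in\Z}\sum_{q\geq0}(-1)^q\tr\bigl(f\mid H^q_m(\M,\LD^k)\bigr)\,t^m\in\C((t^{-1})).
\]
\end{definition}

\paragraph*{The Index and Its Localization.}
Andersen and Mistegård \cite{AM} introduced this series as an $\mathrm{SL}(2,\C)$ counterpart of the trace that computes the quantum invariant of the mapping torus of $f$ \cite{A}. The analogous series for the identity map is given by the equivariant Verlinde formula \cite{AGP,HL}; see \cite{Tr} for recent residue formulas. The main result of \cite{AM} is a localization formula for the index. It is Theorem \ref{thm:main} below, where two signs of the printed statement are corrected (see Section \ref{sec:conv}).

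The proof in \cite{AM} describes $\M^f$ by iterated Hecke transformations, following \cite{AG}. It then applies three fixed point theorems, those of Wu \cite{Wu}, Atiyah--Singer \cite{AS} and Nielsen \cite{Nie}. To find the class of $\LD$ on $\M^f$, it compares symplectic forms, invokes a theorem on Picard groups, and checks the $\To$-weight on every fixed component. This last step rests on a classification of the fixed components for both $X$ and $X/\Gamma$.

\paragraph*{The Present Proof.}
We use none of these ingredients. The idea is to do the computations on the curve, before restricting to any $\To$-fixed component. One inclusion of sheaves, of the form $\mathrm{diag}(1,z^b)$ near each fixed point of $f$, identifies $\M^f$ and gives the equivariant class of $\LD$ on all of it at once. The tangent class comes from an identity in the equivariant $K$-theory of $X$ alone (Lemma \ref{lem:curve}), obtained by comparing the divisors of $h$ and $h^p$ for an eigenfunction $h$ of $f$. Finally we localize once, for the whole group $G$, and we include the short proof of this step.

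Most of the tools are classical. The passage from equivariant to parabolic bundles by invariant direct image goes back to Seshadri; see \cite{Bi}, and for Higgs bundles Nasatyr--Steer \cite[\S5]{NS} and \cite{Gr,GW}. The cokernel of our inclusion was used by Ellingsrud and Lønsted \cite{EL}, and determinant bundles are compared along Galois covers in \cite{BRag,BMW}. The localization argument is of the kind found in \cite{Nie,Q,Th}. Over a point, Corollary \ref{cor:CW} is the Chevalley--Weil formula in the form given by Köck \cite[Theorem 1.1]{Koe}; for Borne's use of Hilbert's Theorem 90 in that setting see \cite[Example 1.6]{Koe}. The identity \eqref{eq:key}, and the plan of extracting a $p$'th root from it, are due to \cite{AM}.

\subsection{The Fixed Locus}

Let $\pi:X\to\X=X/\Gamma$ be the quotient map. We identify the fixed set $X^f$, which may be empty, with its image. For $x\in X^f$, let $\kappa_x$ be the character of $\Gamma$ on the cotangent line at $x$. Thus $\kappa_x=\hat\zeta^{n_x}$ if $df_x=\zeta^{n_x}$, and the fibre of $\Oc_X(x)$ at $x$ is $\kappa_x^{-1}$.

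A \emph{type} is a tuple $i=(i_x)_{x\in X^f}$ of integers with $0\leq i_x\leq(p-1)/2$. Given a type, define $\beta_x,\gamma_x,b_x\in\{0,\dots,p-1\}$ and two divisors by
\begin{gather*}
\kappa_x^{2\beta_x}=\Lambda_x,\qquad \kappa_x^{\gamma_x}=\hat\zeta^{-i_x},\qquad \kappa_x^{b_x}=\hat\zeta^{-2i_x},\\
S=\sum_{x\in X^f}(\beta_x+\gamma_x)\,x,\qquad B=\sum_{x\in X^f}b_x\,x.
\end{gather*}
The fibres of $\Lambda(2S-B)$ over $X^f$ are trivial representations, so this bundle descends to a line bundle $\tilde\Lambda_i$ on $\X$. Put $\D_i=\{x: i_x\neq0\}$.

We consider parabolic Higgs bundles $(\tilde E,F,\tilde\Phi)$ on $(\X,\D_i)$ with weights $(0,b_x/p)$. Here $\tilde E$ has rank two and determinant $\tilde\Lambda_i$, and $F$ consists of lines $F_x\subset\tilde E_x$ for $x\in\D_i$. The trace-free Higgs field $\tilde\Phi$ is regular off $\D_i$ and has at most simple poles, with residues mapping $\tilde E_x$ to $F_x$ and $F_x$ to zero. Stability means that every $\tilde\Phi$-invariant line subbundle $\tilde H$ satisfies
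\begin{equation}\label{eq:stab}
p\deg\tilde H+\sum_{x:\,\tilde H_x=F_x}b_x<\frac12\Bigl(p\deg\tilde E+\sum_x b_x\Bigr).
\end{equation}
The stable objects have a smooth coarse moduli space $\tM_i$ \cite{Kon,Y}. Let $\mathcal I$ be the set of types for which it is not empty.

\begin{theorem}\label{thm:fixed}
The fixed locus $\M^f$ is a disjoint union of open and closed $\To$-subvarieties $\M_i\cong\tM_i$, $i\in\mathcal I$, and $\tM_i$ carries a $\To$-equivariant universal family $(\tilde\Eb_i,\tilde\Fb_i,\tilde\Phi_i)$. Put $\tilde\Ub_i=\End_0\tilde\Eb_i$ and $\Lb_{i,x}=\Hom(\tilde\Fb_{i,x},\tilde\Eb_{i,x}/\tilde\Fb_{i,x})$.
\begin{itemize}
\item For $x\in X^f$, the restriction of $\Ub$ to $\M_i\times\{x\}$ is the $G$-bundle
\begin{equation}\label{eq:U}
\tilde\Ub_{i,x}:=\begin{cases}
\hat\zeta^{-2i_x}\Lb_{i,x}\oplus\Oc\oplus\hat\zeta^{2i_x}\Lb_{i,x}^{-1},&x\in\D_i,\\
\tilde\Ub_i|_{\tM_i\times\{x\}}\text{ with trivial $\Gamma$-action},&x\notin\D_i.
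\end{cases}
\end{equation}
\item In $H^2_\To(\tM_i,\Q)$, the class $c_1(\LD|_{\M_i})$ equals
\begin{equation}\label{eq:omega}
\tilde\omega_i:=\frac p2\int_{\X}c_2(\tilde\Ub_i)+\sum_{x\in\D_i}b_x\,c_1(\Lb_{i,x}).
\end{equation}
\end{itemize}
\end{theorem}

We neither use nor prove the connectedness of $\M_i$, which is stated in \cite[Theorem 1.1]{AM}.

\subsection{Localization}

Let $\tM^\To_{i,j}$, $j\in\mathcal J_i$, be the components of $\tM_i^\To$, and let $Z$ be one of them. It is a smooth projective variety on which $G$ acts trivially. For $W\in K^0_G(Z)$ we write $W^+,W^\To,W^-$ for the parts of positive, zero and negative $\To$-weight, and $W_{(l)}$ for the coefficient of $\hat\zeta^l$. The substitution $\hat\zeta\mapsto\zeta$ maps $K^0_G(Z)$ to
\[
\hat K(Z)=\bigl(K^0(Z)\otimes\Z[\zeta]\bigr)((t^{-1}))[1/p].
\]
This is the ring obtained in \cite{AM} by completing in $t^{-1}$ and inverting $1-\hat\zeta^l$ for $0<l<p$. The Chern character maps it to $H^*(Z,\C)((t^{-1}))$, and we call the degree zero part $\ch_0$ the equivariant rank. As usual, $t$ is identified with the exponential of its equivariant first Chern class.

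With $s=\sum_n\mathrm{Sym}^n$ and $\lambda=\sum_n(-1)^n\bigwedge^n$, set
\[
\Omega(W)=\det(W^-)\,s(W^-)\,s((W^+)^*)\,\lambda((W^\To/W^G)^*)^{-1}
\]
for a $G$-bundle $W$. This extends to a homomorphism $K^0_G(Z)\to\hat K(Z)^\times$ (see Section \ref{sec:loc}). Let $\tilde T=T\tM_i|_Z$, and put
\begin{equation}\label{eq:V}
\rho=\sum_{l=0}^{p-1}\hat\zeta^l,\qquad
\theta_x=\sum_{l=1}^{p-1}l\,\kappa_x^l,\qquad
\tilde V=\sum_{x\in X^f}(1-t\kappa_x)\,\theta_x\,\tilde\Ub_{i,x}|_Z.
\end{equation}
The constants in the formula are
\begin{align*}
\tilde a_l&=\dim Z+\tfrac1p\rk\bigl(\tilde V^\To_{(l)}-\tilde V^\To_{(0)}\bigr),&
\tilde\nu_{i,j}&=\rk\tilde T^-+\rk\bigl(\tilde V^--\tilde V^-_{(0)}\bigr),\\
\tilde b_l&=\rk\tilde T^-+\tfrac1p\rk\bigl(\tilde V^-_{(l)}-\tilde V^-_{(0)}\bigr),&
\tilde\zeta_{i,j}&=\prod_{l=1}^{p-1}\zeta^{l\tilde b_l}(1-\zeta^{-l})^{-\tilde a_l}.
\end{align*}

\begin{theorem}[Andersen--Mistegård]\label{thm:main}
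The numbers $\tilde a_l$ and $\tilde b_l$ are non-negative integers, and for exactly one $p$'th root in $\hat K(Z)$ the class
\[
\tilde\chi_{i,j}=\Omega(\tilde T\rho)\cdot\Omega\bigl(\tilde V-\tilde V_{(0)}\rho\bigr)^{1/p}
\]
has equivariant rank with leading coefficient $\tilde\zeta_{i,j}$. The generator $f$ acts on $\LD|_{\M_i}$ by a constant $\zeta^{m_i}$, and for every $k\in\Z$
\begin{equation}\label{eq:main}
\chi_\To(\M,\LD^k,f)=\sum_{i\in\mathcal I}\sum_{j\in\mathcal J_i}(-1)^{\tilde\nu_{i,j}}\zeta^{km_i}\int_{\tM^\To_{i,j}}\ch(\tilde\chi_{i,j})\exp(k\tilde\omega_i)\Td\tM^\To_{i,j}.
\end{equation}
\end{theorem}

\subsubsection{Comparison of Conventions}\label{sec:conv}

Our determinants $\tilde\Lambda_i$, weights and classes $\tilde\omega_i$ are those of \cite{AM}. Three points need care when comparing Theorem \ref{thm:main} with \cite[Theorem 1.2]{AM}.

\emph{Two signs.} In \eqref{eq:V}, the article \cite{AM} prints $\hat\zeta^{-n_x}$ in place of $\kappa_x$. In its proof this factor is the conormal character at $x$, which is $\hat\zeta^{n_x}$ for the action that gives \eqref{eq:U}. The sign matters. For $y^2=1-x^5$ with $f(x,y)=(\zeta x,y)$, at the fixed point with $\End_0E=\Oc(\infty)\oplus\Oc\oplus\Oc(-\infty)$, the ranks $\tilde b_l$ are $(0,1,1,0)$, while the printed sign gives $(-1,-1,-1,-2)$. Similarly, \cite{AM} prints $1-\hat\zeta^l$ in $\tilde\zeta_{i,j}$ and treats $\tilde a_l$ as a multiplicity in a conormal bundle, whereas the formula for $\tilde a_l$ gives the multiplicity in the normal bundle.

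\emph{The line bundle.} The expression $(\det\Eb_{x_0})^{1-g}\otimes\Delta(\Eb)^{-1}$, $x_0\in X^f$, used in \cite{AM} depends on the choice of $\Eb$. The proof there takes its class to be $\frac12\int_Xc_2(\Ub)$, which is the class of \eqref{eq:L}. For the family constructed in Lemma \ref{lem:univ}, that expression is $\LD^{(1-d)/2}$ up to a character of $\Gamma$. So it agrees with $\LD$ for $\Lambda=\Oc_X(-x_0)$, and its powers are covered by \eqref{eq:main} for every $d$. Twisting $\LD$ by a character of $\Gamma$ multiplies both sides of \eqref{eq:main} by the same number.

\emph{The range of $m$.} The index is summed over $m\leq0$ in \cite[\S1]{AM} and over all $m$ in \cite[\S3]{AM}, where the formula is proved. We follow the latter. The two agree for $k\geq0$ by Remark \ref{rem:weights}.

\subsection{Organization}

Section \ref{sec:fixed} lists the facts about $\M$ that we assume and proves Theorem \ref{thm:fixed}. Section \ref{sec:loc} contains the fixed point formula, the identity on the curve, and the proof of Theorem \ref{thm:main}.

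\section{The Fixed Locus}\label{sec:fixed}

We rely on the following foundational results \cite{Hi,Nit,BRam,HT}.
\begin{enumerate}
\item[(H1)] The variety $\M$ is smooth and quasi-projective and has a universal family. Every family is a pullback of it, twisted by a line bundle on the base. Stable Higgs bundles have only scalar endomorphisms.
\item[(H2)] The Hitchin map $\det\Phi:\M\to H^0(X,K_X^2)$ is proper.
\item[(H3)] The complex $[\Phi,\cdot\,]:\Ub\to\Ub\otimes K_X$, placed in degrees $0$ and $1$, has $R^0\pr_*=R^2\pr_*=0$, and its $R^1\pr_*$ is naturally $T\M$.
\end{enumerate}
Let $\sigma\in H^2(X)$ be the class of a point. For any bundle $E$ of rank two,
\begin{equation}\label{eq:c2}
c_2(\End_0E)=c_1(E)^2-4\ch_2(E).
\end{equation}

\begin{lemma}\label{lem:univ}
There is a $G$-equivariant universal family $\Eb$ whose Higgs field is an invariant section of $t\,\Ub\otimes K_X$. In $K^0_G(\M)$ and $H^2_\To(\M,\Q)$ respectively,
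\begin{equation}\label{eq:TL}
T\M=\pr_!\bigl(\Ub\cdot(tK_X-1)\bigr),\qquad c_1(\LD)=\frac12\int_Xc_2(\Ub).
\end{equation}
\end{lemma}

\begin{proof}
We use the standard normalization of the universal bundle (cf.\ \cite{Ra}). As $r$ is odd, we can form $A(E)=\Delta(E)\otimes N(E)^{(1-r)/2}$. Since $r$ is the Euler characteristic of $E$ on $X$, we have $A(E\otimes P)=A(E)\otimes P$, naturally in the line bundle $P$ on the base. By (H1) there is thus a universal family with a trivialization of $A$, and this pair is unique up to unique isomorphism, also after base change. Transport by an element of $G$, which includes rescaling the Higgs field, yields another such pair. The resulting isomorphism over $G\times\M$ satisfies the cocycle condition by uniqueness, and is the required equivariant structure.

The first formula now follows from (H3). For the second, write $c_1(\Eb)=n+d\sigma$ with $n=c_1(N(\Eb))$. Grothendieck--Riemann--Roch and \eqref{eq:c2} give
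\[
c_1(\Delta(\Eb))=\int_X\ch_2(\Eb)+(1-g)n=\frac r2\,n-\frac14\int_Xc_2(\Ub).\qedhere
\]
\end{proof}

\subsection{Descent}

At a point of $\M^f$, the family $\Eb$ restricts to a $\Gamma$-equivariant Higgs bundle. By (H1), all other equivariant structures on it are twists by characters. Since $p$ is odd, exactly one of them has determinant equivariantly isomorphic to $\Lambda$. The required character is locally constant, so twisting by it gives a $G$-equivariant family $\Eb'$ over $\M^f$. Its fibres over $X^f$ are $\kappa_x^{\beta_x}(\hat\zeta^{i_x}+\hat\zeta^{-i_x})$ for a locally constant type $i$. Let $\M_i$ be the locus of type $i$. After tensoring with $\Oc_X(S)$, the points of $\M_i$ become the isomorphism classes of stable Higgs bundles with a $\Gamma$-equivariant structure such that
\begin{equation}\label{eq:type}
\det E\cong\Lambda(2S),\qquad E_x\cong1+\kappa_x^{-b_x}\quad(x\in X^f).
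\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We treat the bundles first, then the Higgs fields and stability, and finally the characteristic classes. Away from $X^f$ the map $\pi$ is an unramified Galois covering, so bundles, subbundles and Higgs fields descend there. We therefore work near a point $x\in X^f$ and write $b=b_x$. Choose a local parameter $z$ at $x$ which is an eigenfunction, necessarily of character $\kappa_x$. Then $w=z^p$ is a local parameter on $\X$, and $1,z,\dots,z^{p-1}$ is a local basis of $\pi_*\Oc_X$.

\paragraph*{First part.}
Let $E$ be an equivariant bundle satisfying \eqref{eq:type}, or a family of such bundles. Extend an eigenbasis of $E_x$ to local sections and project these to the corresponding eigenspaces. This gives a local frame $e_1,e_2$ of characters $1,\kappa_x^{-b}$. Hence $\tilde E=(\pi_*E)^\Gamma$ is locally free with frame
\begin{equation}\label{eq:frame}
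\tilde e_1=e_1,\qquad\tilde e_2=z^be_2.
\end{equation}
For $x\in\D_i$ let $F_x=\ker(\tilde E_x\to E_x)$, the line spanned by $\tilde e_2$.

Conversely, given $(\tilde E,F)$, let $\tilde E_F\subset\tilde E$ consist of the sections with value in $F_x$ at each $x\in\D_i$, and put
\[
E=\pi^*\tilde E+(\pi^*\tilde E_F)(B)\subset(\pi^*\tilde E)(B).
\]
If $\tilde e_1,\tilde e_2$ is a frame with $\tilde e_2$ spanning $F_x$, then $\tilde E_F$ has frame $w\tilde e_1,\tilde e_2$, so $E$ has frame $\tilde e_1,z^{-b}\tilde e_2$. The frames show that the two constructions are mutually inverse and commute with base change. They also show that $\det E=(\pi^*\det\tilde E)(B)$, so the conditions on the determinants correspond.

\paragraph*{Second part.}
Invariant meromorphic Higgs fields on $E$ are the pullbacks of meromorphic Higgs fields on $\tilde E$. In the frames \eqref{eq:frame} they are related by
\[
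\tilde\Phi=\begin{pmatrix}\phi_{11}&\phi_{12}\\ \phi_{21}&\phi_{22}\end{pmatrix}\frac{dw}{w},\qquad
\Phi=p\begin{pmatrix}\phi_{11}&z^{-b}\phi_{12}\\ z^b\phi_{21}&\phi_{22}\end{pmatrix}\frac{dz}{z},
\]
where the $\phi$'s are functions of $w$. If $b=0$, then $\Phi$ is regular exactly when $\tilde\Phi$ is. If $0<b<p$, then $\Phi$ is regular exactly when $\phi_{21}$ is regular and the other three entries are divisible by $w$. This is the parabolic residue condition.

A line subbundle is determined by its restriction to an open set, so $H\mapsto\tilde H=(\pi_*H)^\Gamma$ is a bijection from the line subbundles of $E$ preserved by $\Gamma$ and $\Phi$ to those of $\tilde E$ preserved by $\tilde\Phi$. Near $x\in\D_i$ we can choose the frame so that $e_1$ or $e_2$ generates $H$. In the first case $\tilde H_x\neq F_x$ and locally $H=\pi^*\tilde H$. In the second, $\tilde H_x=F_x$ and locally $H=(\pi^*\tilde H)(bx)$. Thus \eqref{eq:stab} says precisely that $\deg H<\frac12\deg E$.

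It is enough to test the stability of $(E,\Phi)$ on such $H$. Indeed, $\deg E$ is odd, so a destabilizing line subbundle has degree greater than $\frac12\deg E$. There is at most one line subbundle of such a degree, because the direct sum of two would inject into $E$. It is therefore preserved by $\Gamma$.

As both constructions apply to families, they induce mutually inverse morphisms between $\M_i$ and $\tM_i$, and these commute with scaling the Higgs field. Applied to $E=\Eb'(S)$ over $\M_i$, the first construction gives the equivariant universal family.

\paragraph*{Third part.}
Keep $E=\Eb'(S)$, so that $\End_0E=\Ub$. If $b=0$, then $E_x=\tilde E_x$. If $b>0$, restriction to $x$ identifies $\tilde E_x/F_x$ with the eigenline spanned by $e_1$, and $v\mapsto(z^{-b}v)|_x$, for $v\in\tilde E_F$, identifies $F_x$ with the eigenline spanned by $e_2$. Both maps are $\To$-equivariant and independent of the frame. So $E_x\cong(\tilde E_x/F_x)\oplus\kappa_x^{-b}F_x$ as $G$-bundles on $\M_i$, which proves \eqref{eq:U}.

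Near $x$, the quotient $E/\pi^*\tilde E$ has the basis $e_2,ze_2,\dots,z^{b-1}e_2$ over $\M_i$. Its filtration by powers of $z$ thus has $b$ graded pieces, each isomorphic to $F_x$ as a $\To$-bundle. Hence
\[
\ch(E)=\pi^*\ch(\tilde E)+\sigma\sum_{x\in\D_i}b_x\exp(c_1(F_x))
\]
in $H^*_\To(\M_i\times X,\Q)$. By \eqref{eq:c2},
\[
c_2(\Ub)=\pi^*c_2(\tilde\Ub_i)+2\sigma\sum_{x\in\D_i}b_x\bigl(c_1(\tilde E_x)-2c_1(F_x)\bigr).
\]
The last bracket is $c_1(\Lb_{i,x})$. Integrating over $X$ and using \eqref{eq:TL} gives \eqref{eq:omega}.
\end{proof}

\section{Localization}\label{sec:loc}

For the basic properties of equivariant $K$-theory used here, see \cite[Chapter 5]{CG}. The fixed locus $\M^G$ is smooth and lies in the zero fibre of the Hitchin map, so it is projective by (H2). Let $Z$ be a component.

The classes of rank zero form a nilpotent ideal of $K^0(Z)$, so the kernel of $\ch_0$ on $\hat K(Z)$ is nilpotent. For a $G$-bundle $W$, the class $\lambda((W^\To/W^G)^*)$ differs by a nilpotent element from a product of factors $1-\zeta^l$ with $0<l<p$. These divide $p$, so the class is a unit. Thus $\Omega$ is well defined, and it turns sums into products. The Koszul relation $s\cdot\lambda=1$ for bundles of negative weights, together with $\lambda((W^-)^*)\det W^-=(-1)^{\rk W^-}\lambda(W^-)$, gives
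\begin{equation}\label{eq:inverse}
\Omega(W)\cdot\lambda((W/W^G)^*)=(-1)^{\rk W^-}.
\end{equation}
In particular $\Omega$ takes values in units, and so extends to $K^0_G(Z)$.

\begin{proposition}\label{pro:loc}
Let $L$ be a $G$-equivariant line bundle on $\M$. With $Z$ running over the components of $\M^G$ and $T_Z=T\M|_Z$, we have
\[
\chi_\To(\M,L,f)=\sum_Z(-1)^{\rk T_Z^-}\int_Z\ch\bigl(\Omega(T_Z)\cdot L|_Z\bigr)\Td Z.
\]
\end{proposition}

\begin{proof}
By (H2), the cohomology of a $G$-equivariant coherent sheaf on $\M$ is a finitely generated graded module over a polynomial ring with generators of weight $-2$. Its index is therefore a well-defined element of the field $\Bbbk=\C((t^{-1}))$, and it is additive in exact sequences. Extend scalars in all $K$-groups along the map $R(G)\to\Bbbk$ from the representation ring given by $\hat\zeta\mapsto\zeta$. The index becomes $\Bbbk$-linear. Note that distinct characters of $G$ have distinct images in $\Bbbk$.

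We claim that pushforward along $\iota:\M^G\to\M$ is now surjective. Some ample line bundle on $\M$ is $\To$-linearized, and the tensor product of its $\Gamma$-translates is $G$-linearized. So $\M$ embeds equivariantly in $\mathbb P(Q)$ for a representation $Q$, with non-zero weight spaces $Q_\psi$. The Koszul complex of the linear equations of $\mathbb P(Q_\psi)$ has class
\[
P_\psi(y)=\prod_{\psi'\neq\psi}(1-y/\psi')^{\dim Q_{\psi'}},\qquad y=\Oc(-1).
\]
Its restriction to $\M$ is exact off $\M^G$. Filtering the cohomology sheaves by powers of the ideal of $\M^G$ shows that $P_\psi(y)$ lies in the image of $\iota_*$. This image is an ideal, by the projection formula. The polynomials $P_\psi$ over $\Bbbk$ have no common root, so the ideal contains $1$, as claimed.

Write $L=\sum_Z\iota_*\xi_Z$. The normal bundle of $Z$ is $T_Z/T_Z^G$, so the self-intersection formula gives $L|_Z=\lambda((T_Z/T_Z^G)^*)\,\xi_Z$. By \eqref{eq:inverse}, $\ch(\xi_Z)=(-1)^{\rk T_Z^-}\ch(\Omega(T_Z)\cdot L|_Z)$. By Hirzebruch--Riemann--Roch, the index of $\iota_*\xi_Z$ is $\int_Z\ch(\xi_Z)\Td Z$.
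\end{proof}

\subsection{An Identity on the Curve}

For a fixed point $x$ or a free orbit $o$ of $\Gamma$ on $X$, let $\Oc_x$ or $\Oc_o$ denote its structure sheaf with the natural action.

\begin{lemma}\label{lem:curve}
The class $p\,\Oc_X+\sum_{x\in X^f}\theta_x\Oc_x\in K^0_\Gamma(X)$ is annihilated by $1-\hat\zeta$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90 there is a rational function $h\neq0$ on $X$ with $h\circ f=\zeta h$. After multiplying it by an invariant function, we may assume that $a_x=\ord_xh>0$ for all $x\in X^f$. The leading term of $h$ at $x$ shows that $\kappa_x^{a_x}=\hat\zeta$. The fractional ideal $h\Oc_X$ is isomorphic to $\hat\zeta\Oc_X$. Comparing it with $\Oc_X$ along the divisor of $h$, we get
\[
(1-\hat\zeta)\Oc_X=\sum_xq_x\Oc_x+\sum_o(\ord_oh)\Oc_o,\qquad q_x=1+\kappa_x+\dots+\kappa_x^{a_x-1}.
\]
The same comparison for the invariant function $h^p$ reads
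\[
0=\sum_xa_x\rho\,\Oc_x+p\sum_o(\ord_oh)\Oc_o.
\]
Eliminating the free orbits leaves $p(1-\hat\zeta)\Oc_X=\sum_x(pq_x-a_x\rho)\Oc_x$. Since $\kappa_x\rho=\rho$ and $(\kappa_x-1)\theta_x=p-\rho$, we have
\[
pq_x-a_x\rho=q_x(p-\rho)=q_x(\kappa_x-1)\theta_x=(\hat\zeta-1)\theta_x.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:CW}
Let $Z$ be a smooth projective variety with trivial $G$-action, and let $W\in K^0_G(Z\times X)$. Then $C=p\,\pr_!W+\sum_{x\in X^f}\theta_xW|_{Z\times\{x\}}$ satisfies $C=C_{(0)}\rho$.
\end{corollary}

\begin{proof}
Pull the class of Lemma \ref{lem:curve} back to $Z\times X$, multiply by $W$ and apply $\pr_!$. This gives $\hat\zeta C=C$, so all the coefficients $C_{(l)}$ are equal.
\end{proof}

\subsection{Application of Localization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:fixed}, the components of $\M^G$ are the varieties $Z=\tM^\To_{i,j}$. We apply Proposition \ref{pro:loc} to $L=\LD^k$ and identify the contributions of $T=T_Z$ and of $\LD$ in turn.

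\paragraph*{First part.}
Take $W=\Ub\cdot(tK_X-1)$ in Corollary \ref{cor:CW}. By \eqref{eq:TL} and \eqref{eq:U} we have $C=pT-\tilde V$. Moreover $T_{(0)}=\tilde T$, as the invariant part of $T$ is the tangent bundle of $\M^f$ along $Z$. Hence
\begin{equation}\label{eq:key}
pT=p\tilde T\rho+\tilde V-\tilde V_{(0)}\rho\qquad\text{in }K^0_G(Z).
\end{equation}
Taking ranks gives $\tilde a_l=\rk T^\To_{(l)}$ and $\tilde b_l=\rk T^-_{(l)}$. Since $p$ is odd, it also gives $\tilde\nu_{i,j}\equiv\rk T^-\pmod2$. By the definition of $\Omega$, the leading coefficient of $\ch_0\Omega(T)$ is then $\tilde\zeta_{i,j}$. By \eqref{eq:key}, $\Omega(T-\tilde T\rho)$ is a $p$'th root of $\Omega(\tilde V-\tilde V_{(0)}\rho)$. So $\Omega(T)$ has the properties required of $\tilde\chi_{i,j}$.

Any other class with these properties is $v\,\Omega(T)$ with $v^p=1$. Then $\ch_0v$ is a root of unity in $\C((t^{-1}))$ with leading coefficient $1$, so $\ch_0v=1$ and $v-1$ is nilpotent. Thus $1+v+\dots+v^{p-1}$ is the sum of $p$ and a nilpotent element, and is a unit. It annihilates $v-1$, so $v=1$. Therefore $\tilde\chi_{i,j}=\Omega(T)$.

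\paragraph*{Second part.}
Let $E$ be the restriction of $\Eb'$ to a point of $\M_i$, regarded as a $\Gamma$-bundle on $X$. By Corollary \ref{cor:CW} over a point, the virtual representation $p\,\pr_!E+\sum_x\theta_xE_x$ is a multiple of $\rho$, and so is determined by its dimension. As $\pr_!E$ has dimension $r$, it follows that $\pr_!E$ depends only on $i$. The action of $\Gamma$ on $N(E)$ is trivial, so by \eqref{eq:L} the character of $\LD$ at this point depends only on $i$. This defines $m_i$. Together with \eqref{eq:omega} we obtain $\ch(\LD^k|_Z)=\zeta^{km_i}\exp(k\tilde\omega_i)|_Z$, and Proposition \ref{pro:loc} becomes \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:weights}
For $k\geq0$ the index contains no positive power of $t$. The class $\Omega(T_Z)$ contains none, so it suffices to check that $\LD$ has weight at most $0$ at each $\To$-fixed point $(E,\Phi)$. If $\To$ acts on $E$ by scalars, the weight is $0$. Otherwise $E=t^{u_1}L_1\oplus t^{u_2}L_2$ with $u_1>u_2$. The Higgs field lowers weights, so it kills $L_2$, and stability gives $\deg L_1>\deg L_2$. By \eqref{eq:L} the weight is $-(u_1-u_2)(\deg L_1-\deg L_2)<0$.
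\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{A} J.~E. Andersen, \emph{The Witten--Reshetikhin--Turaev invariants of finite order mapping tori I}, J. Reine Angew. Math. 681 (2013).

\bibitem{AG} J.~E. Andersen and J. Grove, \emph{Automorphism fixed points in the moduli space of semi-stable bundles}, Q. J. Math. 57 (2006).

\bibitem{AGP} J.~E. Andersen, S. Gukov and D. Pei, \emph{The Verlinde formula for Higgs bundles}, arXiv:1608.01761.

\bibitem{AM} J.~E. Andersen and W.~E. Mistegård, \emph{The automorphism equivariant Hitchin index}, arXiv:2401.13289.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968).

\bibitem{Bi} I. Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. 88 (1997).

\bibitem{BMW} I. Biswas, S. Mukhopadhyay and R. Wentworth, \emph{Geometrization of the TUY/WZW/KZ connection}, arXiv:2110.00430.

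\bibitem{BRag} I. Biswas and N. Raghavendra, \emph{Determinants of parabolic bundles on Riemann surfaces}, Proc. Indian Acad. Sci. Math. Sci. 103 (1993).

\bibitem{BRam} I. Biswas and S. Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. 49 (1994).

\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkhäuser, 1997.

\bibitem{EL} G. Ellingsrud and K. Lønsted, \emph{An equivariant Lefschetz formula for finite reductive groups}, Math. Ann. 251 (1980).

\bibitem{GW} O. García-Prada and G. Wilkin, \emph{Action of the mapping class group on character varieties and Higgs bundles}, Doc. Math. 25 (2020).

\bibitem{Gr} M. Groechenig, \emph{Hilbert schemes as moduli of Higgs bundles and local systems}, arXiv:1206.5516.

\bibitem{HL} D. Halpern-Leistner, \emph{The equivariant Verlinde formula on the moduli of Higgs bundles}, arXiv:1608.01754.

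\bibitem{HT} T. Hausel and M. Thaddeus, \emph{Generators for the cohomology ring of the moduli space of rank 2 Higgs bundles}, Proc. London Math. Soc. 88 (2004).

\bibitem{Hi} N.~J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem{Koe} B. Köck, \emph{Computing the equivariant Euler characteristic of Zariski and étale sheaves on curves}, arXiv:math/0104212.

\bibitem{Kon} H. Konno, \emph{Construction of the moduli space of stable parabolic Higgs bundles on a Riemann surface}, J. Math. Soc. Japan 45 (1993).

\bibitem{NS} B. Nasatyr and B. Steer, \emph{Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, arXiv:alg-geom/9504015.

\bibitem{Nie} H.~A. Nielsen, \emph{Diagonalizably linearized coherent sheaves}, Bull. Soc. Math. France 102 (1974).

\bibitem{Nit} N. Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991).

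\bibitem{Q} G. Quart, \emph{Localization theorem in K-theory for singular varieties}, Acta Math. 143 (1979).

\bibitem{Ra} S. Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. 200 (1973).

\bibitem{Th} R.~W. Thomason, \emph{Une formule de Lefschetz en K-théorie équivariante algébrique}, Duke Math. J. 68 (1992).

\bibitem{Tr} O. Trapeznikova, \emph{Residue formulas for equivariant Euler characteristics on parabolic $\mathrm{SL}_2$- and $\mathrm{SL}_3$-Higgs moduli spaces}, arXiv:2611.39075.

\bibitem{Wu} S. Wu, \emph{On the instanton complex of holomorphic Morse theory}, arXiv:math/9806118.

\bibitem{Y} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. 33 (1993); \emph{Infinitesimal deformation of parabolic Higgs sheaves}, Internat. J. Math. 6 (1995).

\end{thebibliography}

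\end{document}
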